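\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Alb}{Alb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title[Primary Burniat surfaces and their double covers]{Primary Burniat surfaces: homology of double covers and finite quotients of the fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The primary Burniat surfaces are bidouble covers of the Del Pezzo surface of degree $6$, with $p_g=0$ and $K^2=6$. Mendes Lopes and Pardini characterized them by the degree of their bicanonical map (\cite{mlp}). Bauer and Catanese then found a topological characterization: a smooth projective surface with the homotopy type of a primary Burniat surface is itself one (\cite{bc}). The question we address is how little of the homotopy type is actually needed.

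We first recall the fundamental group. Let $\Lambda=\bigoplus_{i=1}^3(\ZZ e_i\oplus\ZZ e_i')\subset\CC^3$ be a product of three lattices. Taking indices modulo $3$, let $\gamma_i$ be the affine map
$$z_i\mapsto z_i+\tfrac{e_i}{2},\qquad z_{i+1}\mapsto -z_{i+1},\qquad z_{i+2}\mapsto z_{i+2}.$$
By \cite[Theorem 3.2]{bc}, a primary Burniat surface has fundamental group $\Gamma:=\langle\Lambda,\gamma_1,\gamma_2,\gamma_3\rangle$ and first homology $(\ZZ/2)^6$.

The proof in \cite{bc} uses the whole group $\Gamma$ in order to map a covering of the surface to an abelian threefold. It then uses the cohomology ring of this covering in order to control the image. The same method underlies the theory of Inoue type varieties (\cite{inouetype}, see also \cite{bcf}). There homotopy equivalence is relaxed to an isomorphism of fundamental groups, together with a compatible isomorphism of the homology of the coverings.

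Our main result shows that neither the fundamental group nor the cup product has to be known in advance. We call a covering \emph{irregular} if its first Betti number is positive.

\begin{theo}\label{main}
Let $S$ be a minimal surface of general type with $p_g=0$ and $K_S^2\leq 6$. The following conditions are equivalent.
\begin{itemize}
\item[i)] $S$ is a primary Burniat surface.
\item[ii)] $\dim H^1(S,\ZZ/2)\geq 6$, and exactly three \'etale double covers of $S$ are irregular.
\item[iii)] $\pi_1(S)$ surjects onto the finite $2$-group $\Gamma/2^{17}\Lambda$.
\end{itemize}
\end{theo}

In particular, the homology groups and one further Betti number suffice.

\begin{cor}\label{homology}
Let $S$ be a minimal compact complex surface with the integral homology groups of a primary Burniat surface. Then $S$ is a primary Burniat surface if and only if its maximal abelian \'etale cover has $b_1=6$.
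\end{cor}

This implies the theorem of Bauer and Catanese (Remark \ref{recover}). Both statements rest on the following structure theorem, in which nothing is assumed about $p_g$ or about the covering group.

\begin{theo}\label{structure}
Let $S$ be a minimal surface of general type with $K_S^2\leq6$, and assume that some finite \'etale cover of $S$ has irregularity at least $3$. Then one of the following holds.
\begin{itemize}
\item[a)] A finite \'etale cover of $S$ fibres over a curve of genus at least $2$.
\item[b)] $K_S^2=6$, $\chi(\hol_S)=1$, and the canonical model of $S$ is the quotient of an ample divisor in an abelian threefold by a finite group acting freely on the divisor.
\end{itemize}
\end{theo}

The closest earlier result in this direction is the Severi type inequality of \cite{severi} for surfaces whose Albanese morphism is birational. For $q=3$ it reads $K^2\geq6\chi$, with equality exactly when the Albanese image is the canonical model. As in that paper, our last step is Debarre's connectedness theorem \cite{debarre}.

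In our situation, however, neither the degree of the Albanese map nor the class of its image is known. Without birationality the inequality $K^2\geq 6\chi$ is false in general, as double covers with a large branch curve show. We use instead that $K_S^2\leq 6$ leaves very little room for the ramification divisor. The idea of estimating Chern numbers by means of $1$-forms and the base locus of their wedge products is already present in \cite{manetti} and \cite{bnp}.

Two questions remain open. We have not been able to decide whether the condition on $b_1$ in Corollary \ref{homology} is superfluous, nor whether the assumption $K_S^2\leq6$ can be removed from Theorem \ref{main}. The exponent $17$ is not claimed to be optimal.

Section \ref{double} collects what we need on double covers, and Section \ref{albanese} proves Theorem \ref{structure}. In Section \ref{three} we recognize Inoue's model of a Burniat surface, and in the last section we deduce the main result. We work over $\CC$, all coverings are connected, and $\equiv$ denotes numerical equivalence.

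\section{\'Etale double covers of surfaces with $p_g=0$}\label{double}

Throughout this section $S$ is a minimal surface of general type with $p_g=0$ and $K_S^2\leq 6$. For $0\neq\eta\in H^1(S,\ZZ/2)$ we denote by $S_\eta$ the corresponding double cover, and we call $\eta$ irregular if $S_\eta$ is irregular. A fibre of a fibration is \emph{even} if it is twice an effective divisor.

The first lemma is essentially known, cf.\ \cite[Section 2]{mlp2}.

\begin{lemma}\label{pencil}
Let $\eta$ be irregular. Then $q(S_\eta)=1$, and there is a fibration $f_\eta\colon S\ra\PP^1$ such that $S_\eta$ is the normalized pull back of a double cover $\Alb(S_\eta)\ra\PP^1$, whose four branch points correspond to even fibres.

Moreover, $f_\eta$ has at most five even fibres. If it has five, then its fibres $F$ satisfy $K_SF=4$, and $S$ has at least five irregular double covers.
\end{lemma}

\begin{proof}
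By the theorem of de Franchis (\cite[Proposition 2.1]{mlp2}), the Albanese image of $S_\eta$ is a curve, which is a double cover of the base of a fibration $f_\eta\colon S\ra\PP^1$. Since $S_\eta\ra S$ is \'etale, the fibres over the $2q(S_\eta)+2$ branch points are even. Conversely, a double cover of $\PP^1$ branched only at even fibres induces an \'etale double cover of $S$.

Write $F\equiv2M$. Since $M^2=0$, the number $K_SM$ is even, so the genus $g$ of $F$ is odd and at least $3$. We now use Arakelov's inequality $K^2\geq8(g-1)(b-1)$, valid for a minimal surface fibred over a curve of genus $b$ (\cite{beauville}).

Six even fibres would give a double cover with $b=2$, hence $12\geq16$. So there are at most five, and $q(S_\eta)=1$. Five even fibres give a $(\ZZ/2)^4$-cover with $b=5$, hence $96\geq32(g-1)$ and $g=3$. Any four of them define an irregular double cover.
\end{proof}

\begin{lemma}\label{cup}
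If $\eta\neq\eta'$ are irregular and $\eta'\cup(\eta+\eta')=0$ in $H^2(S,\ZZ/2)$, then the fibrations $f_\eta$ and $f_{\eta'}$ are distinct.
\end{lemma}

\begin{proof}
Otherwise the common fibration has five even fibres $2M_1,\dots,2M_5$. It lifts to a map to the orbifold $\PP^1$ with five points $p_j$ of order $2$. Restriction to the five stabilizers identifies the second cohomology mod $2$ of this orbifold with $(\ZZ/2)^5$, and the classes $[p_j]$ with the standard basis.

The class $\eta'\cup(\eta+\eta')$ is nonzero only at the point $p_j$ which is a branch point for $\eta'$ but not for $\eta$. So on $S$ it equals $[M_j]$. Hence $M_j\equiv 2N$ for some divisor $N$. Then $N^2=0$ and $K_SN=1$, which contradicts adjunction.
\end{proof}

Next we show that irregularity can be detected at a finite level. Second order theta functions are used in a similar way in \cite{apsm} to count torsion points on theta divisors.

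\begin{lemma}\label{torsion}
If $\eta$ is not irregular, then $|H_1(S_\eta,\ZZ)|\leq2^{37}$.
\end{lemma}

\begin{proof}
Let $K$ be the canonical class of $S_\eta$, so that $2\leq K^2\leq12$. Set $n=2$ if $K^2\geq5$, and $n=3$ otherwise. By Reider's theorem (\cite{reider}) the system $|nK|$ is free, so it contains a smooth connected curve $D$. Its genus $g$ is at most $37$.

Let $\xi$ be a torsion line bundle on $S_\eta$. Since $H^i(\xi-(n-1)K)=0$ for $i\leq1$, we have $h^0(D,K+\xi)=h^0(S_\eta,K+\xi)$. This number is $1$ for $\xi=0$. For $\xi\neq0$ it is at least $\chi(\hol_{S_\eta})=2$.

Subtract a general point from $K|_D$, and then add general points until the degree is $g-1$. We obtain a line bundle $L$ such that $L+\xi$ lies on the theta divisor $\{\theta=0\}\subset\mathrm{Pic}^{g-1}(D)$ exactly when $\xi\neq0$.

Let $w\in\mathrm{Pic}^{g-1}(D)$ be general. By the theorem of the square, the products
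$$s_\xi(x):=\theta(L+x-\xi)\,\theta(w+x+\xi)$$
are sections of one and the same line bundle on the Jacobian of $D$, and this bundle has $h^0=2^g$. For torsion bundles $\xi,\xi'$ we have $s_\xi(\xi')\neq0$ if and only if $\xi'=\xi$. So the $s_\xi$ are linearly independent. Their number is $|H_1(S_\eta,\ZZ)|$.
\end{proof}

\section{The Albanese map of an \'etale cover is an embedding}\label{albanese}

This section is devoted to the following result.

\begin{theo}\label{embedding}
Let $S$ be a minimal surface of general type with $K_S^2\leq6$. Let $Y\ra S$ be a finite \'etale Galois cover whose Albanese image is a surface of general type. Then $K_S^2=6$, $\chi(\hol_S)=1$ and $q(Y)=3$, and the Albanese map embeds the canonical model of $Y$ as an ample divisor.
\end{theo}

Theorem \ref{structure} is an immediate consequence. We may assume that the cover with $q\geq3$ is Galois. If its Albanese image is not a surface of general type, then by Ueno's theorem (\cite[Theorem 10.9]{ueno}) it is a curve of genus at least $3$, or it is fibred over a curve of genus at least $2$.

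\medskip

Let $G$ be the Galois group and let $\rho\colon S\ra X$ be the map to the canonical model. The canonical model $\hat X$ of $Y$ is an \'etale $G$-cover of $X$, and the Albanese map factors through $\alpha\colon\hat X\ra A:=\Alb(Y)$. We write $K$ for the canonical class of $S$ or of $X$, and we set $V:=H^0(\Omega^1_A)$. The sheaf of K\"ahler differentials
$$\Omega^1_{\hat X/A}=\mathrm{coker}\,(V\otimes\hol_{\hat X}\ra\Omega^1_{\hat X})$$
descends to a sheaf $\sQ$ on $X$. We want to show that $\sQ=0$.

The forms in the image of $\wedge^2V$ span a subsystem of $|K_Y|$, whose fixed part is the pull back of a divisor $R_S$ on $S$. The Weil divisor $R:=\rho_*R_S$ is the $1$-cycle of $\sQ$. The moving part defines the Gauss map, which is generically finite because $\alpha(\hat X)$ is of general type (\cite[Section 4]{gh}). Hence $M:=K-R_S$ is nef and $M^2>0$.

Assume that $R\neq0$. Then $KM<K^2$, so the index theorem gives $KM>M^2$. By parity, $KM\geq M^2+2\geq3$. Therefore
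\begin{equation}\label{small}
1\leq KR\leq K^2-3\leq3 .
\end{equation}
If $KR\geq2$, the only possibilities are
\begin{equation}\label{table}
(K^2,KR,M^2,R_S^2)=(5,2,1,0),\quad(6,2,2,0),\quad(6,3,1,1).
\end{equation}

We shall estimate from both sides the integer
$$\Sigma:=\chi(\sQ)+\chi(\hol_R)+2KR .$$

\begin{lemma}\label{upper}
We have $\Sigma\leq2K^2-12\chi(\hol_S)\leq0$. If $\Sigma=0$, then $K^2=6$, $\chi(\hol_S)=1$ and $q(Y)=3$.
\end{lemma}

\begin{proof}
By Serre duality,
$$\chi(\Omega^1_X)=\chi(\Theta_X(K))-\mathrm{length}\,\mathcal{E}xt^1(\Omega^1_X,\hol_X).$$
For rational double points this length is the number of exceptional curves. By \cite{bw}, that number is also the length of $R^1\rho_*\Theta_S$, and $\rho_*\Theta_S=\Theta_X$. Thus $\chi(\Omega^1_X)=\chi(\Theta_S(K))=K^2-10\chi(\hol_S)$.

Let $W\subset V$ be a general subspace of dimension $3$. Outside a finite set, the image of $V\otimes\hol_{\hat X}$ is a vector bundle of rank $2$ generated by $W$. So the cokernel $\sQ_W$ of $W\otimes\hol_{\hat X}\ra\Omega^1_{\hat X}$ surjects onto $\Omega^1_{\hat X/A}$, with a kernel of finite length $\nu$.

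The sheaf $\Omega^1_{\hat X}$ is torsion free, since $\hat X$ is a normal local complete intersection. Hence the kernel of $W\otimes\hol_{\hat X}\ra\Omega^1_{\hat X}$ is reflexive. Taking determinants, we get the exact sequence
$$0\ra\hol_{\hat X}(\hat R-K_{\hat X})\ra W\otimes\hol_{\hat X}\ra\Omega^1_{\hat X}\ra\sQ_W\ra0,$$
where $\hat R$ is the pull back of $R$. Moreover,
$$\chi(\hol_X(R-K))=\chi(\hol_X(2K-R))=\chi(\hol_S)+K^2-\chi(\hol_R)-2KR.$$
Taking Euler characteristics and dividing by $|G|$, we find
$$\Sigma+\nu/|G|=2K^2-12\chi(\hol_S).$$
The right hand side is nonpositive, and it vanishes only for $K^2=6$, $\chi(\hol_S)=1$.

If $\Sigma=0$, then also $\nu=0$. Consider the lines in $\PP(T_0A)$ given by the tangent planes at the points where $\alpha$ is an immersion of a smooth surface. Since $\nu=0$, their union misses a general linear space of codimension $3$, so it has dimension at most $2$. Its closure is irreducible and contains a two-dimensional family of lines, hence it is a plane. As $\alpha(\hat X)$ generates $A$, this plane is all of $\PP(T_0A)$.
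\end{proof}

\begin{lemma}\label{genus}
Let $D\neq0$ be an effective Weil divisor on $X$ with $KD\leq K^2$. Then $\chi(\hol_D)+KD\geq0$. Equality implies that $D$ is Cartier and $D\equiv K$. In particular, $\chi(\hol_D)\geq1-KD$ if $KD<K^2$.
\end{lemma}

\begin{proof}
Let $\hol_S(-\tilde D)$ be the double dual of $\hol_X(-D)\cdot\hol_S$. Its direct image is $\hol_X(-D)$. It has nonnegative degree on the exceptional curves, so its $R^1\rho_*$ vanishes. Hence $\chi(\hol_D)=-\frac12(\tilde D^2+KD)$.

By the index theorem, $\tilde D^2\leq(KD)^2/K^2\leq KD$. In the case of equality we have $\tilde D\equiv K$. Then $\tilde D$ has degree zero on the exceptional curves, so it is the pull back of a Cartier divisor.
\end{proof}

Write $R=N+B$, where $N$ consists of the components whose preimages are contracted by $\alpha$. No component of $B$ is a rational curve.

\begin{lemma}\label{lower}
If $N$ is reduced, then
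$$\chi(\sQ)\geq-\chi(\hol_N)+\chi(\hol_{R+B_\red})-\chi(\hol_{N+B_\red}).$$
If $N=2C$ with $KC=1$, the same inequality holds with $-2$ in place of $-\chi(\hol_N)$.

If $N=0$ and equality holds, then $\sQ$ is generated by the differentials of the holomorphic functions vanishing on $B_\red$.
\end{lemma}

\begin{proof}
\emph{The contracted part.} The forms in $V$ restrict to zero on the preimage of $N_\red$. So there is a surjection $\sQ\ra\Omega^1_{N_\red}$. Let $\sQ''$ be its kernel, and let $\sQ'\subset\sQ''$ consist of the sections which vanish at the general points of $N$.

The curve $N_\red$ has embedding dimension at most $3$, hence it is smoothable (\cite{schaps}). In a one-parameter smoothing, the sheaf of relative differentials is flat outside finitely many points. Its torsion can only increase the Euler characteristic of its restriction to the special fibre. Therefore
$$\chi(\Omega^1_{N_\red})\geq-\chi(\hol_{N_\red}).$$
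If $N$ is reduced, then $\sQ'=\sQ''$, and so $\chi(\sQ/\sQ')\geq-\chi(\hol_N)$.

To treat the case $N=2C$, we expand $\alpha$ at a general point of a contracted curve $\{y=0\}$. We have $\alpha=\mathrm{const}+y^av(x)+O(y^{a+1})$ with $v\neq0$, whence
\begin{equation}\label{expansion}
\partial_x\alpha\wedge\partial_y\alpha=a\,y^{2a-1}\,v'\wedge v+O(y^{2a}).
\end{equation}
Since $C$ has multiplicity $2$ in $R$, we get $a=1$. So near each connected component of the preimage of $C$ we may take for $y$ a general linear coordinate of $A$, centred at the image point. At a general point of the curve, $\sQ$ is then $\hol/(y^2)\cdot dx$.

Thus, on $\hat X$, multiplication by $y$ embeds $\Omega^1_C/\text{torsion}$ into $\sQ''/\sQ'$, with a cokernel of finite length. It follows that
$$\chi(\sQ/\sQ')\geq-\chi(\hol_C)+\chi(\Omega^1_C/\text{torsion}).$$
By Lemma \ref{genus} we have $p_a(C)\leq1$. According as $C$ is smooth rational, smooth elliptic, nodal or cuspidal, the right hand side is $-2$, $0$, $-1$ or $-2$.

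\emph{The remaining part.} We work in the analytic topology. Let $\overline{\sQ}$ be the quotient of $\sQ'$ by its sections with finite support. If $f$ is a local section of $\hol_X(-N-B_\red)$, then $df$ lies in $\sQ'$.

At a general point of a component $\{y=0\}$ of $B$ of multiplicity $m$, take for $x$ a linear coordinate of $A$. Then $\sQ=\hol/(y^m)\cdot dy$, and $f\mapsto df$ induces a bijection $(y)/(y^{m+1})\ra\sQ$. We obtain a $\CC$-linear map of sheaves
$$d\colon\hol_X(-N-B_\red)/\hol_X(-R-B_\red)\ra\overline{\sQ}$$
which is bijective outside a finite set. It is injective, because its source has no sections with finite support. Therefore
$$\chi(\sQ')\geq\chi(\overline{\sQ})\geq\chi(\hol_{R+B_\red})-\chi(\hol_{N+B_\red}).$$
Equality forces $\sQ'=\overline{\sQ}$ and $d$ to be surjective. All the assertions follow.
\end{proof}

\begin{prop}\label{noR}
$R=0$.
\end{prop}

\begin{proof}
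Assume that $R\neq0$. We use Lemmas \ref{genus} and \ref{lower} throughout, and we recall that $\Sigma\leq0$.

\smallskip
\noindent\emph{Step 1: $R$ is reduced.}
Otherwise, by \eqref{small}, $R$ is one of $2C$, $3C$, $2C+C'$, where $C\neq C'$ and $KC=KC'=1$. By \eqref{table} we have $R_S^2\geq0$. Since the curves contracted by the Albanese map form a negative definite configuration, $B\neq0$.

If $R=mC$, then $C$ is not rational, so $\chi(\hol_C)\leq0$ and
$$\Sigma\geq\chi(\hol_{(m+1)C})+\chi(\hol_{mC})+2m\geq1 .$$
If $R=2C+C'$ and $C$ is contracted, then $\Sigma\geq-2+\chi(\hol_{2C+2C'})+6\geq1$.

So $R=2C+C'$ and $C$ is not contracted. Here $\chi(\hol_R)\geq-2$. If $C'$ is not contracted we use $\chi(\hol_{3C+2C'})\geq-4$. If it is, we use $-\chi(\hol_{C'})+\chi(\hol_{3C+C'})\geq-4$. In both cases we get $\Sigma\geq-\chi(\hol_{C+C'})$, hence $\chi(\hol_{C+C'})\geq0$.

Consequently every connected component of $C+C'$ has arithmetic genus at most $1$, and the same holds for the preimage in $\hat X$. Each connected component of this preimage is thus mapped to a point or to a translate of an elliptic curve. Since $R_S^2=1$, we find an abelian subvariety $A_0\subset A$ of dimension at most $1$ such that $Y\ra A/A_0$ contracts a divisor of positive square. By the index theorem this map is constant, which is absurd.

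\smallskip
\noindent\emph{Step 2: reduction to $K\equiv2R$.}
Set $D:=N+2B$. Since $N$ is reduced, $\chi(\hol_N)\leq KN$, and therefore
$$\Sigma\geq-KN+\chi(\hol_D)+2KR=\chi(\hol_D)+KD .$$
By \eqref{small} we have $KD\leq2KR\leq2K^2-6\leq K^2$. So Lemma \ref{genus} applies, and equality holds everywhere. Thus $N=0$, the divisor $2R$ is Cartier with $2R\equiv K$, and $\Sigma=0$. Moreover $q(Y)=3$, $M^2=R_S^2=1$ and $MR_S=2$. Finally, $\sQ$ is generated by the differentials of functions vanishing on $R$.

\smallskip
\noindent\emph{Step 3: exclusion of this case.}
The divisor $Z:=2R_S-\rho^*(2R)$ is exceptional and $Z\equiv R_S-M$, so $Z^2=-2$. For every exceptional curve $E$ the number $ZE=-2ME$ is even and nonpositive. Hence $Z$ is effective, and it has a component $E$ with $ME=1$. Then $(Z-E)^2=0$, that is, $Z=E$. In particular no other exceptional curve meets $E$, and $p:=\rho(E)$ is a node.

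Let $k$ be the multiplicity of $E$ in $R_S$, and let $\tilde R$ be the strict transform of $R$. From $R_SE=-1$ we get $\tilde RE=2k-1$. Thus $k\geq1$ and $p\in R$.

Suppose that $k\geq2$. Then a function vanishing on $R$ near $p$ vanishes at least twice along $E$, so it lies in $\mathfrak m_p^2$. By Step 2 and Nakayama's lemma, $\sQ_p=0$. This contradicts $p\in R$.

Suppose that $k=1$. The Gauss map of $Y$ is generically finite, and it is given by a net of curves of self-intersection $|G|M^2=|G|$. A base point would give $|G|$ base points, so there is none. Hence the Gauss map sends a lift of $E$ onto a line.

On the other hand, \eqref{expansion} shows that along this lift $a=1$ and $v'\wedge v\neq0$. So the Gauss map sends $x$ to the tangent line of the plane curve $[v(x)]$. These tangent lines would then fill a pencil, which is impossible in characteristic zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embedding}]
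By Proposition \ref{noR}, $\Sigma$ is the length of $\sQ$. Lemma \ref{upper} then gives $\sQ=0$, together with the asserted invariants. So $\alpha$ is unramified. Its image is a divisor of general type in an abelian threefold, hence it is ample.

We now apply \cite[Proposition 4.1]{debarre}. It states that an unramified morphism from a normal irreducible projective variety to an abelian variety $A$ is an embedding followed by an isogeny, provided that its image is geometrically nondegenerate of dimension greater than $\frac12\dim A$. An ample divisor is geometrically nondegenerate. By the universal property of the Albanese variety, the isogeny is an isomorphism.
\end{proof}

\section{Three pencils and Inoue's model}\label{three}

We return to the case $p_g=0$. It turns out that the primary Burniat surfaces are the extremal members of a natural class.

\begin{theo}\label{extremal}
Let $S$ be a minimal surface of general type with $p_g=0$ and $K_S^2\leq6$. Assume that there are irregular classes $\eta_1,\eta_2,\eta_3$ whose fibrations $f_{\eta_i}$ are pairwise distinct. Then $K_S^2=6$ and $\dim H^1(S,\ZZ/2)\leq6$. If this dimension is $6$, then $S$ is a primary Burniat surface.
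\end{theo}

\begin{proof}
\emph{Step 1: the abelian threefold.}
Let $Y\ra S$ be the cover defined by $\langle\eta_1,\eta_2,\eta_3\rangle$. Its group $G$ has order $4$ or $8$. The elliptic curve $\Alb(S_{\eta_i})$ gives a $1$-form $\omega_i$ on $Y$, on which $G$ acts through $\eta_i$.

The forms $\omega_i\wedge\omega_j$, for $i<j$, are nonzero because the fibrations are distinct. They belong to the three different characters $\eta_i+\eta_j$, so they are linearly independent. Hence the image of $Y$ in $\prod_i\Alb(S_{\eta_i})$ is a surface which is tangent to no nonzero constant vector field. This surface is of general type, and so is the Albanese image of $Y$, which dominates it.

By Theorem \ref{embedding} we have $K_S^2=6$, and the canonical model $\hat X$ of $Y$ is an ample divisor in $A=\Alb(Y)=\CC^3/\Lambda$. The group $G$ acts on $A$ with linear part $\mathrm{diag}(\eta_1,\eta_2,\eta_3)$. By Lefschetz' theorem, $\pi_1(S)$ is the group $\Pi$ of all lifts of elements of $G$ to $\CC^3$.

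The fixed locus of a nontrivial element of $G$ misses the ample divisor $\hat X$, so it is finite. Thus \emph{a nontrivial element of $G$ with eigenvalue $1$ has no fixed point on $A$.}

\smallskip
\noindent\emph{Step 2: the group.}
Let $\sigma_i$ be the sign change of the $i$-th coordinate. Whether its order is $4$ or $8$, the group $G$ contains elements $\tau_i$ with linear part $-\sigma_i$, for $i=1,2,3$.

Let $\Lambda_i$ be the projection of $\Lambda$ to the $i$-th axis. Then $2\Lambda_i=(1-\sigma_i)\Lambda\subset\Lambda$. The squares of the lifts of $\tau_i$ are translations, and they fill a coset $e_i+2\Lambda_i$ with $e_i\in\Lambda\cap\Lambda_i$. We have $e_i\notin2\Lambda_i$, since a lift of order $2$ would have a fixed point.

The lattice $\Lambda_0:=\bigoplus_i(\ZZ e_i+2\Lambda_i)$ therefore has index $8$ in $\bigoplus_i\Lambda_i$. It is normal in $\Pi$ and generated by squares. Hence
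$$|H^1(S,\ZZ/2)|\leq|\Pi/\Lambda_0|=\frac{8\,|G|}{[\bigoplus_i\Lambda_i:\Lambda]}\leq64 .$$

From now on assume that equality holds. Then $|G|=8$, the square of every element of $\Pi$ lies in $\Lambda_0$, and $A=\sE_1\times\sE_2\times\sE_3$ with $\sE_i=\CC/\Lambda_i$.

Let $s_j\in G$ have linear part $\sigma_j$, and choose the origin of $\sE_j$ so that $s_j$ acts on it as $-1$. For $i\neq j$, the element $s_j$ acts on $\sE_i$ as a translation by some $t_{ji}$. Since squares lie in $\Lambda_0$, we have $t_{ji}\in\{0,e_i/2\}$.

For each $i$ exactly one $t_{ji}$ is nonzero, because $\tau_i$ translates $\sE_i$ by $e_i/2$. For each $j$ at least one $t_{ji}$ is nonzero, because $s_j$ has no fixed point. So the pairs $(j,i)$ with $t_{ji}\neq0$ form a $3$-cycle. After renumbering, $s_{i+1}$ acts as the map $\gamma_i$ of the introduction.

\smallskip
\noindent\emph{Step 3: the equation.}
The line bundle $\hol_A(\hat X)$ is $G$-invariant. So its Chern class has no mixed K\"unneth components, and $\hol_A(\hat X)=L_1\boxtimes L_2\boxtimes L_3$. Each $L_i$ is invariant under $-1$ and under translation by $e_i/2$. In particular its degree is even. Since $\prod_i\deg L_i=\chi(\hol_{\hat X})=8$, we get $L_i=\hol([0]+[t_i])$ for some point $t_i$ with $2t_i=0$.

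The $2$-torsion of $\sE_i$ acts faithfully on the line $|L_i|$, and lifts to $H^0(L_i)$ of two distinct nonzero points anticommute. The involution $z\mapsto t_i-z$ acts trivially on $|L_i|$, so $-1$ acts there as translation by $t_i$.

The lifts of $s_i$ and $s_{i+1}$ to $\bigotimes_jH^0(L_j)$ have a common eigenvector, namely the equation of $\hat X$. Their commutator is a sign which comes from the $i$-th factor only. Hence $t_i\in\{0,e_i/2\}$. So $H^0(L_i)$ has a basis of common eigenvectors $v_i,v_i'$. The group $G$ acts on $v_i/v_i'$ through the character
$$\chi_i=\begin{cases}\eta_{i+1}&\text{if }t_i=0,\\ \eta_{i+1}+\eta_i&\text{if }t_i=e_i/2.\end{cases}$$

These three characters are nonzero and pairwise distinct. Since $\hat X$ is irreducible, its equation is not a monomial, so they are linearly dependent. Thus $\chi_1+\chi_2+\chi_3=0$, which forces $t_i=e_i/2$ for all $i$. After exchanging some $v_i$ with $v_i'$, the equation of $\hat X$ is
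$$v_1v_2v_3=c\,v_1'v_2'v_3',\qquad c\neq0 .$$
Here $v_i/v_i'$ is a function of degree $2$ on $\sE_i$ which changes sign under both $z\mapsto-z$ and $z\mapsto z+e_i/2$.

This is Inoue's hypersurface (\cite{inoue}). By \cite[Theorem 2.3]{bc}, its quotient by $G$ is a Burniat surface. It is primary, since $K_S^2=6$.
\end{proof}

\section{The characterization of primary Burniat surfaces}

It remains to check that each of our hypotheses produces three distinct pencils. Let $\eta_i\colon\Gamma\ra\ZZ/2$ be the sign with which $\Gamma$ acts on $dz_i$, and let $\Gamma_i$ be its kernel.

\begin{proof}[Proof of Theorem \ref{main}]
Assume i). Then $\pi_1(S)=\Gamma$ and $H_1(S,\ZZ)=(\ZZ/2)^6$, so iii) holds. On every finite cover corresponding to a sublattice of $\Lambda$, the holomorphic $1$-forms are spanned by $dz_1,dz_2,dz_3$. Hence the irregular classes are exactly $\eta_1,\eta_2,\eta_3$, and ii) holds.

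Assume ii). If two of the three irregular classes had the same fibration, this fibration would have five even fibres. By Lemma \ref{pencil} there would then be five irregular classes. So Theorem \ref{extremal} applies and gives i).

Assume iii), and set $m=2^{17}$. The abelianization of $\Gamma/m\Lambda$ is $(\ZZ/2)^6$, so $\dim H^1(S,\ZZ/2)\geq6$. We view the $\eta_i$ as classes on $S$.

By the proof of \cite[Lemma 4.3]{bc}, the abelianization of $\Gamma_i$ is
$$\ZZ\tfrac{e_i}2\oplus\ZZ e_i'\oplus(\ZZ/2)^4.$$
So the abelianization of $\Gamma_i/m\Lambda$ has order $32m^2=2^{39}$. It is a quotient of $H_1(S_{\eta_i},\ZZ)$. By Lemma \ref{torsion}, each $\eta_i$ is irregular.

The group $\Gamma/m\Lambda$ acts on the $i$-th coordinate, taken modulo $\ZZ\,2e_i\oplus\ZZ e_i'$, through a dihedral group of order $8$. The two nontrivial characters of this dihedral group with noncyclic kernel are $\eta_{i+1}$ and $\eta_i+\eta_{i+1}$. Their cup product vanishes; this is the standard relation in the mod $2$ cohomology of the dihedral group.

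By Lemma \ref{cup}, $f_{\eta_i}\neq f_{\eta_{i+1}}$ for all $i$. Again Theorem \ref{extremal} gives i).
\end{proof}

\begin{proof}[Proof of Corollary \ref{homology}]
We have $H_1(S,\ZZ)=(\ZZ/2)^6$ and $b_2(S)=4$. By the Enriques--Kodaira classification, a minimal surface with $b_1=0$ and $b_2=4$ is of general type. The first Betti number of the maximal abelian cover is $\sum_{\eta\neq0}b_1(S_\eta)$. For a primary Burniat surface this sum is $6$.

Conversely, assume that the sum is $6$. Then some $S_\eta$ carries an anti-invariant holomorphic $1$-form $\omega\neq0$. The form $i\,\omega\wedge\bar\omega$ descends to $S$, where it defines a nonzero $(1,1)$-class of square zero. So $h^{1,1}(S)\geq2$, whence $p_g=0$ and $K_S^2=6$.

By Lemma \ref{pencil}, each irregular double cover contributes $2$ to the sum. So there are exactly three of them, and Theorem \ref{main} applies.
\end{proof}

\begin{rema}\label{recover}
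To recover the theorem of Bauer and Catanese, it suffices to see that a surface $S$ with the homotopy type of a primary Burniat surface is minimal.

On a primary Burniat surface the half fibres $M_i$ of the three pencils satisfy $M_i^2=0$ and $M_iM_j=1$ for $i\neq j$. They vanish on spherical classes, since on a double cover they come from an elliptic curve. If $S$ contained a $(-1)$-curve, the corresponding classes on $S$ would lie in its orthogonal complement, which is unimodular of rank $3$. Their Gram determinant would then be a square up to sign, whereas it equals $2$.
\end{rema}

\end{document}
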